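\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
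\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}

\begin{document}
\title[Abelian subgroups and ball quotients]{Abelian subgroups of \'etale fundamental groups of ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study profinite completions of cocompact arithmetic lattices in $\PU(n,1)$, $n\geq 2$, through the $p$-adic geometry of ball quotients. For every such lattice of simplest type, we prove that the congruence kernel contains $\prod_{\ell\neq p}\Z_\ell^n$ for infinitely many primes $p$. Hence the congruence kernel has $\ell$-cohomological dimension at least $n$ for every prime $\ell$, and profinite completions of linear hyperbolic groups can contain free abelian pro-$\ell$ groups of any finite rank. For virtually special hyperbolic groups this rank is at most one, by a theorem of Wilton and Zalesskii. Our subgroups are tame inertia groups of valuations centred at a supersingular point. For the other cocompact arithmetic lattices we obtain a weaker statement: the completion contains either $\Z_\ell^n$ or $\ell$-power torsion of unbounded order.
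\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A word-hyperbolic group contains no copy of $\Z^2$. A profinite form of this fact was discovered by Wilton and Zalesskii in \cite{WZ}, in the course of their proof that finite quotients detect the hyperbolicity of a closed $3$-manifold. They show that if $\Lambda$ is torsion-free, hyperbolic and virtually special, then every finitely generated pro-$\ell$ subgroup of the profinite completion $\widehat\Lambda$ is free pro-$\ell$ (\cite[Theorem F]{WZ}). In particular $\widehat\Lambda$ does not contain $\Z_\ell^2$. Their argument depends on the hierarchy of a special cube complex. It leaves open whether the abelian subgroups of $\widehat\Lambda$ are subject to any bound of this kind when $\Lambda$ is only assumed to be hyperbolic and residually finite. The natural test cases are the cocompact lattices in $\PU(n,1)$ with $n\geq 2$, which are hyperbolic and linear but never virtually special (\cite{DP}).

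A related problem comes from the theory of arithmetic groups: to describe the congruence kernel when it is infinite (see \cite[\S9.5]{PR}). This kernel is a free profinite group for $\SL_2(\Z)$, by Mel'nikov \cite{Mel}, and for cocompact arithmetic lattices in rank one groups over non-archimedean local fields, by Mason--Premet--Sury--Zalesskii \cite{MPSZ}. For standard arithmetic lattices in $\SO(n,1)$, Zalesskii \cite[Theorem 1.6]{Zal} has shown that all its finitely generated pro-$\ell$ subgroups are free pro-$\ell$, however large $n$ is. For arithmetic lattices $\Lambda\subset\PU(n,1)$ \emph{of simplest type}, that is, those defined by a hermitian form over a CM field, the congruence kernel is infinite by the work of Kazhdan \cite{Kaz}. In the cocompact case Stover \cite{Sto} has recently proved that $\widehat\Lambda$ has virtual cohomological dimension at least $2n$. Large cohomological dimension does not produce abelian subgroups, as the lattices in $\SO(n,1)$ show.

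In this paper we prove that the analogues of the theorems of \cite{WZ} and \cite{Zal} fail for every cocompact lattice of simplest type, and that the size of the failure grows with the dimension. For a prime $p$ write $\widehat\Z^{(p)}=\prod_{\ell\neq p}\Z_\ell$. By the congruence kernel of an arithmetic lattice in $\PU(n,1)$ we mean that of the simply connected group which defines it (see \S\ref{sec:ball}).

\begin{theorem}\label{thmA}
Let $n\geq 2$ and let $\Lambda\subset\PU(n,1)$ be a cocompact arithmetic lattice of simplest type, defined by a hermitian form over the CM field $E$. For all but finitely many primes $p$ which split completely in $E$, both $\widehat\Lambda$ and the congruence kernel of $\Lambda$ contain a closed subgroup isomorphic to $(\widehat\Z^{(p)})^n$. In particular, both contain $\Z_\ell^n$ for every prime $\ell$.
\end{theorem}

It follows that the congruence kernel has $\ell$-cohomological dimension at least $n$ for every $\ell$. It also follows that there is no bound on the rank of free abelian pro-$\ell$ subgroups of profinite completions of residually finite hyperbolic groups, even among fundamental groups of closed negatively curved manifolds. Theorem \ref{thmA} is deduced from Theorem \ref{thm:main} below, which identifies the subgroup. That theorem applies as well to any smooth projective variety mapping onto the ball quotient (Corollary \ref{cor:dominant}).

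The subgroup is found in a Galois group. A ball quotient $X$ in the commensurability class of $\Lambda$ carries a family of abelian varieties. Near a supersingular point in characteristic $p$ we construct a point of $X$ with values in a complete valued field $K$ whose tame Galois group is $(\widehat\Z^{(p)})^n$. This gives a homomorphism from $(\widehat\Z^{(p)})^n$ to the \'etale fundamental group of $X$. It has finite image in the congruence completion, and the problem is to find other covers which detect it. By a theorem of Stover and Toledo \cite{ST}, a fixed power of the Hodge bundle acquires an $m$-th root on a finite \'etale cover with good reduction, for every $m$ prime to $p$. We compare these roots at the two ends of a $p$-isogeny. The comparison defines a $\mu_m$-torsor, \'etale in characteristic zero, whose ramification at our point is read off from a Newton polygon.

Several of these ideas have antecedents. The link between valuations and abelian subgroups of Galois groups of function fields is the theme of Bogomolov's work \cite{Bog}. For curves, the detection of bad reduction by nilpotent covers goes back to Oda \cite{Oda}, and its relation with local heights is studied by Betts and Dogra \cite{BD}. The isogenies we use are quotients by Lubin's canonical subgroups \cite{Lub}, and the valuation we compute is the degree of such a subgroup in the sense of Fargues \cite{Far}.

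The construction of the point does not require $\Lambda$ to be of simplest type. Using congruence covers alone, it gives a second result, valid for instance for the fundamental groups of all fake projective planes.

\begin{theorem}\label{thmB}
Let $n\geq 2$, let $\Lambda\subset\PU(n,1)$ be any cocompact arithmetic lattice and let $\ell$ be a prime. Then $\widehat\Lambda$ contains a closed subgroup isomorphic to $\Z_\ell^n$, or it contains an element of order $\ell^r$ for every $r\geq 1$.
\end{theorem}

A more precise statement is Theorem \ref{thm:general}. Two questions are not decided here: whether $\widehat\Lambda$ contains the full group $\widehat\Z^2$, and whether the first alternative of Theorem \ref{thmB} always holds. See Remark \ref{rem:final}.

\section{Unitary Shimura varieties}\label{sec:shimura}

This section fixes the notation and recalls standard facts on moduli of abelian varieties, for which we refer to \cite[\S\S4, 5, 8]{Kot}. Throughout the paper $n\geq 2$.

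\subsection{Ball quotients}\label{sec:ball}
Let $E$ be a CM field with maximal totally real subfield $F$. Let $B$ be a central division algebra of degree $d$ over $E$ with a positive involution $*$. Let $V$ be a left $B$-module with $\dim_EV=d(n+1)$, and let $\psi\colon V\times V\to\Q$ be a non-degenerate alternating form such that $\psi(bx,y)=\psi(x,b^*y)$. The algebra $D=\End_B(V)$ is central simple of degree $n+1$ over $E$, and we denote by $\dagger$ its adjoint involution. Let $U$ be the unitary group of $(D,\dagger)$, viewed as a group over $\Q$, and let $G\subset U$ be the kernel of the reduced norm. We assume that
\[G(\R)\simeq\SU(n,1)\times\SU(n+1)^{[F:\Q]-1}.\]

Up to conjugacy, the arithmetic lattices of $\PU(n,1)$ are the groups commensurable with the image of an arithmetic subgroup of such a $G$. The classification is usually stated in terms of $(D,\dagger)$ (\cite[\S2.3]{PR}). To pass to our data, write $D=\End_B(V)$, choose a positive involution of $B$ (\cite[\S21]{Mum}), and let $\psi$ be the trace of a skew-hermitian form with adjoint involution $\dagger$ (\cite[Theorems 3.1 and 4.2]{KMRT}). The lattices are \emph{of simplest type} if $d=1$. They are cocompact if and only if $F\neq\Q$ or $d>1$, and we assume this from now on.

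Let $\BB$ be the set of $J\in D\otimes_\Q\R$ such that $J^2=-1$ and $\psi(x,Jy)$ is symmetric and positive definite. At each real place of $F$, the pair $(D,\dagger)$ becomes the endomorphism algebra of a hermitian space of dimension $n+1$. To give $J\in\BB$ is to give an orthogonal decomposition of each of these spaces into a positive and a negative definite subspace, namely the eigenspaces of $J$. Thus $\BB$ is the complex $n$-ball. For $\tau\colon E\hookrightarrow\C$, the subspace of the complex vector space $(V_\R,J)$ on which $E$ acts through $\tau$ has dimension $dr_\tau$, where $(r_\tau,r_{\bar\tau})$ is the signature up to order. So there are a CM type $\Phi$ and an element $\tau_0\in\Phi$ such that
\begin{equation}\label{eq:signature}
r_{\tau_0}=1,\qquad r_\tau=0\quad\text{for }\tau\in\Phi-\{\tau_0\}.
\end{equation}

Fix a $*$-stable order $\cO_B\supset\cO_E$ of $B$, an $\cO_B$-stable lattice $L\subset V$ on which $\psi$ is integral, and an integer $M\geq3$. Put
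\[\Gamma=\{\gamma\in U(\Q):\gamma L=L,\ (\gamma-1)L\subset ML\},\qquad X=\Gamma\backslash\BB.\]
The group $\Gamma$ is torsion-free. It lies in $G(\Q)$, because the reduced norm of $\gamma\in\Gamma$ is a root of unity congruent to $1$ modulo $M$. It acts freely on $\BB$, and we identify it with its image in $\PU(n,1)$. The quotient $X$ is a smooth projective variety with \'etale fundamental group $\widehat\Gamma$. The \emph{congruence kernel} is
\[C(G)=\ker\bigl(\widehat\Gamma\longrightarrow\Aut(L\otimes\widehat\Z)\bigr).\]
It depends only on $G$.

\subsection{The moduli problem}
Let $2g=\dim_\Q V$, and let $\delta$ be the index of $L$ in its dual lattice. Let $E^{\mathrm{gal}}\subset\C$ be the Galois closure of $E$, and put $R=\cO_{E^{\mathrm{gal}}}[1/\Delta]$, where $\Delta$ is a non-zero multiple of $M\delta$ and of the discriminants of $\cO_E$ and $\cO_B$. Then $\cO_E\otimes R=\prod_\tau R$. Consider the functor sending an $R$-scheme $S$ to the set of isomorphism classes of quadruples $(A,\lambda,\iota,\eta)$, where
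\begin{enumerate}
\item $A$ is an abelian scheme over $S$ of relative dimension $g$, and $\lambda$ is a polarization of degree $\delta$;
\item $\iota\colon\cO_B\to\End(A)$ is a ring homomorphism with $\lambda\iota(b^*)=\iota(b)^\vee\lambda$, such that the $\tau$-component $\Lie(A)_\tau$ has rank $dr_\tau$ for every $\tau$;
\item $\eta\colon(\Z/M\Z)^{2g}\to A[M]$ is an isomorphism.
\end{enumerate}
As in \cite[\S5]{Kot}, this functor is represented by a quasi-projective $R$-scheme $\cM$ with smooth generic fibre.

The homology of the abelian variety at a complex point of $\cM$ is a triple $(V',\psi',L')$ as in \S\ref{sec:ball}, with the same $B$ and the same integers $r_\tau$. The connected component of $\cM_\C$ through this point is the corresponding ball quotient. Hence $\cM_\C$ is a finite disjoint union of smooth compact arithmetic ball quotients, all of simplest type if $d=1$. A basis of $L/ML$ identifies $X$ with one of them, the abelian variety over $J\in\BB$ being $(V_\R,J)/L$. Since $\cM_\C$ is smooth and projective, we may enlarge $\Delta$ so that \emph{$\cM$ is smooth and projective over $R$}.

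\subsection{Admissible primes}\label{sec:admissible}

\begin{definition}
A prime $p$ is \emph{admissible} if $p\nmid\Delta$, $p$ splits completely in $E$, and $\cO_B\otimes\Z_p$ is a product of copies of $\M_d(\Z_p)$.
\end{definition}

All but finitely many primes which split completely in $E$ are admissible. For an admissible $p$, put $k=\overline{\mathbb F}_p$, $W=W(k)$ and $K_0=W[1/p]$. Let $v$ be the valuation of $\overline K_0$ with $v(p)=1$. We fix an isomorphism of fields $\C\simeq\overline K_0$ and use it as an identification. It sends $R$ into $\Z_p$, so we obtain a smooth projective $W$-scheme $\cM_W$ with geometric generic fibre $\cM_\C$. Since $W$ is strictly henselian, Stein factorization shows that the connected components of $\cM_W$ have geometrically connected fibres. Let $\cX$ be the component with geometric generic fibre $X$.

Every $\tau\colon E\hookrightarrow\C$ now takes values in $\Q_p$, and these embeddings index the factors of $\cO_B\otimes\Z_p=\prod_\tau\M_d(\Z_p)$. The $p$-divisible group of the universal abelian scheme $A$ over $\cM_W$ therefore decomposes as
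\begin{equation}\label{eq:decomposition}
A[p^\infty]=\prod_\tau\cG_\tau^{\,d},
\end{equation}
and $\lambda$ identifies the $\bar\tau$-factor with the dual of the $\tau$-factor. Each $\cG_\tau$ has height $n+1$, as one checks in characteristic zero, and its fibres in characteristic $p$ have dimension $r_\tau$. We put $\cG=\cG_{\tau_0}$. By \eqref{eq:signature}, in characteristic $p$ the group $\cG$ has dimension one and $\cG_\tau$ is \'etale for $\tau\in\Phi-\{\tau_0\}$.

\section{The Hodge bundle}\label{sec:hodge}

We keep the notation of Section \ref{sec:shimura}. Let $\omega$ be the line bundle on $\cM$ defined by
\[\omega=\det\bigl(\Lie(A)_{\tau_0}^\vee\bigr).\]
Our aim in this section is to extract roots of a fixed power of $\omega$ when $d=1$. We write $\omega$ also for its pull-backs.

\subsection{Roots over the complex numbers}

\begin{lemma}\label{lem:proportional}
On each connected component $X'$ of $\cM_\C$, the class $c_1(\omega)\in H^2(X',\R)$ is a multiple of the canonical class.
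\end{lemma}

\begin{proof}
The pull-back of $\omega$ to the ball is equivariant for the real unitary group, and the polarization gives it an invariant metric. Its Chern form is thus an invariant real $(1,1)$-form. The isotropy representation of the ball is irreducible, so these forms make up a line. This line is spanned by the Chern form of the canonical bundle with its invariant metric.
\end{proof}

The next result is the only place where the hypothesis of simplest type is used.

\begin{theorem}[Stover--Toledo]\label{thm:ST}
Let $X'$ be the quotient of the ball by a torsion-free cocompact arithmetic lattice of simplest type. There is a connected finite \'etale cover $X''\to X'$ whose canonical class lies in the image of the cup product
\[\textstyle\bigwedge^2H^1(X'',\C)\longrightarrow H^2(X'',\C).\]
\end{theorem}

This is proved for congruence lattices in \cite{ST}; see the discussion following Theorem 1.2 there. The proof rests on Kudla--Millson theory and on the work of Bergeron--Millson--Moeglin \cite{BMM}, and Stover and Toledo attribute the argument to Bergeron. The conclusion passes to further finite covers, so it holds throughout the commensurability class.

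\begin{proposition}\label{prop:complexroots}
Suppose that $d=1$. There are integers $e,N\geq1$ with the following property. For every $m\geq1$ and every connected component $X'$ of $\cM_\C$, there are a connected \'etale Galois cover $Y'\to X'$, of degree dividing a power of $em$, and a line bundle $\cN$ on $Y'$ with $\cN^{\otimes m}\simeq\omega^{\otimes N}$.
\end{proposition}

\begin{proof}
For each of the finitely many components $X'$ choose $X''$ as in Theorem \ref{thm:ST}. We may take it to be Galois over $X'$. Let $e$ be the product of the degrees of these covers. By Lemma \ref{lem:proportional}, the rational class $c_1(\omega)$ on $X''$ lies in the complex span of cup products of classes of degree one, hence in their rational span. Clearing denominators and killing torsion, we find one integer $N\geq 1$ such that on each $X''$
\[Nc_1(\omega)=\sum_j\alpha_j\cup\beta_j\quad\text{in }H^2(X'',\Z),\qquad\alpha_j,\beta_j\in H^1(X'',\Z).\]

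Let $Y'\to X''$ be the cover defined by the kernel of $\pi_1(X'')\to H_1(X'',\Z/m\Z)$. This subgroup is characteristic, so $Y'$ is Galois over $X'$, and the degree divides a power of $em$. Each $\alpha_j\in\Hom(\pi_1(X''),\Z)$ becomes divisible by $m$ on $Y'$. Hence $Nc_1(\omega)=m\gamma$ for some $\gamma\in H^2(Y',\Z)$. The class $\gamma$ has type $(1,1)$, so it is the Chern class of a line bundle $\cN_0$. Then $\omega^{\otimes N}\otimes\cN_0^{\otimes(-m)}$ lies in the divisible group $\Pic^0(Y')$, and the result follows.
\end{proof}

\subsection{Roots on integral models}
When $d=1$ we fix $e$ and $N$ as in Proposition \ref{prop:complexroots}. They do not depend on $p$ or on $m$.

\begin{proposition}\label{prop:integralroots}
Suppose that $d=1$. Let $p\nmid e$ be admissible and let $m$ be prime to $p$. There are a finite extension of $K_0$ in $\overline K_0$, with ring of integers $W'$, a finite \'etale surjection $\cY\to\cM_{W'}$, and a line bundle $\cN$ on $\cY$ with an isomorphism $\cN^{\otimes m}\simeq\omega^{\otimes N}$ over $\cY$.
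\end{proposition}

\begin{proof}
We may treat one connected component $\cX'$ of $\cM_W$ at a time. Let $X'$ be its geometric generic fibre, and let $Y'\to X'$ be the cover of Proposition \ref{prop:complexroots}, which is Galois of degree prime to $p$. As $\cX'$ is smooth and proper over $W$, the map from the \'etale fundamental group of $X'$ to that of $\cX'$ is an isomorphism on maximal prime-to-$p$ quotients (\cite[X, Th\'eor\`eme 2.1 and Corollaire 3.9]{SGA1}). So $Y'$ is the geometric generic fibre of a finite \'etale cover $\cY'\to\cX'$.

Choose $W'$ such that $\cN$ and the isomorphism $\cN^{\otimes m}\simeq\omega^{\otimes N}$ are defined on the generic fibre of $\cY'_{W'}$. This scheme is regular, so $\cN$ extends to a line bundle on it. The isomorphism becomes a rational section of $\omega^{\otimes N}\otimes\cN^{\otimes(-m)}$ whose divisor is supported on the special fibre. That fibre is smooth and connected, and it is the divisor of a uniformizer of $W'$. After multiplication by a power of the uniformizer, the section therefore has neither zeros nor poles.
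\end{proof}

\section{Supersingular points}\label{sec:supersingular}

In this section and the next, $d$ is arbitrary and $p$ is an admissible prime. We call a point $x_0\in\cM_W(k)$ \emph{supersingular} if $\cG_{x_0}$ is connected. In that case $\cG_{x_0}$ is a one-dimensional formal group of height $n+1$.

\subsection{Existence}

\begin{lemma}\label{lem:existence}
The component $\cX$ contains a supersingular point.
\end{lemma}

\begin{proof}
Let $D^+=\{y\in D:y^\dagger=y\}$. This is an $F$-vector space, and the reduced characteristic polynomial $P_y$ of $y\in D^+$ has coefficients in $F$. Let $\mathfrak p$ be the prime of $F$ defined by $\tau_0\colon E\hookrightarrow\Q_p$. Since $\mathfrak p$ splits in $E$, we have
\[D^+\otimes_FF_{\mathfrak p}\simeq D\otimes_{E,\tau_0}\Q_p\simeq\M_{n+1}(\Q_p).\]
At a real place, $D^+$ becomes the space of self-adjoint endomorphisms of a hermitian space. By weak approximation there is $y\in D^+$ such that $P_y$ is irreducible over $F_{\mathfrak p}=\Q_p$ and has $n+1$ distinct real roots at each real place. Indeed, each of these conditions is open and non-empty. After multiplying $y$ by a positive integer we may assume that $yL\subset L$.

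At each real place the eigenlines of $y$ are pairwise orthogonal and span the space, so they are not isotropic. Grouping them according to the sign of the hermitian form gives a point $J\in\BB$ which commutes with $y$. Thus $y$ is an $\cO_B$-linear endomorphism of the abelian variety $(V_\R,J)/L$. By properness, the corresponding point of $X(\C)=\cX(\overline K_0)$ extends to the ring of integers of a finite extension of $K_0$. After enlarging this field, the endomorphism $y$ extends as well, by the N\'eron property.

Let $x_0\in\cX(k)$ be the reduction of this point. The algebra $E[y]\otimes_{E,\tau_0}\Q_p$ is a field of degree $n+1$ over $\Q_p$, and it acts on $\cG_{x_0}$ up to isogeny. The rational Tate module of the \'etale quotient of $\cG_{x_0}$ is a vector space over this field. Its dimension over $\Q_p$ is at most $n$, because $\cG_{x_0}$ has height $n+1$ and dimension one. Hence it is zero.
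\end{proof}

\subsection{The deformation ring}
Fix a supersingular point $x_0\in\cX(k)$. Over the completed local ring $\widehat\cO_{\cX,x_0}$ the group $\cG$ is a formal group. Choose a coordinate $\xi$ on it and write multiplication by $p$ as
\[[p](\xi)=\sum_{j\geq1}c_j\xi^j.\]
Put $u_i=c_{p^i}$ for $0\leq i\leq n+1$, so that $u_0=p$.

\begin{lemma}\label{lem:LT}
We have $\widehat\cO_{\cX,x_0}=W[[u_1,\dots,u_n]]$, and $u_{n+1}$ is a unit. For $1\leq i\leq n+1$ and $j<p^i$, the coefficient $c_j$ lies in the ideal $(u_0,\dots,u_{i-1})$.
\end{lemma}

\begin{proof}
By the Serre--Tate theorem, deforming $x_0$ is the same as deforming $A_{x_0}[p^\infty]$ with its $\cO_B$-action and polarization. By \eqref{eq:decomposition}, this is the same as deforming the groups $\cG_{\tau,x_0}$ for $\tau\in\Phi$. Those with $\tau\neq\tau_0$ are \'etale and deform uniquely. So $\cG$ is the universal deformation of $\cG_{x_0}$ (compare \cite[Lemma III.4.1]{HT}).

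By Lubin and Tate \cite[Proposition 1.1 and Theorem 3.1]{LT}, the universal deformation ring is a power series ring in $n$ variables over $W$ whose maximal ideal is generated by $u_0,\dots,u_n$. The element $u_{n+1}$ is a unit because the height is $n+1$. The last assertion holds for any one-dimensional commutative formal group law: modulo $(u_0,\dots,u_{i-1})$, the series $[p](\xi)$ is a power series in $\xi^{p^i}$.
\end{proof}

\section{Tame inertia}\label{sec:inertia}

\subsection{Definition of the inertia group}\label{sec:point}
Put $a_0=1$ and $a_{n+1}=0$. Choose real numbers $a_1,\dots,a_n$ such that $1,a_1,\dots,a_n$ are linearly independent over $\Q$ and the numbers
\[s_i=\frac{a_{i-1}-a_i}{p^i-p^{i-1}}\qquad(1\leq i\leq n+1)\]
satisfy
\begin{equation}\label{eq:slopes}
s_1>s_2>\dots>s_{n+1}>0.
\end{equation}
This is possible, since \eqref{eq:slopes} holds whenever each $a_i$ is close enough to $1-i/(n+1)$. Note that $a_0>a_1>\dots>a_n>0$.

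Extend $v$ to the rational function field $\overline K_0(t_1,\dots,t_n)$ by the rule
\[v\Bigl(\sum_\nu b_\nu t_1^{\nu_1}\cdots t_n^{\nu_n}\Bigr)=\min_\nu\bigl(v(b_\nu)+\nu_1a_1+\dots+\nu_na_n\bigr),\]
and let $K$ be the completion. For a non-zero polynomial the minimum is attained by a single term. Hence $K$ has residue field $k$ and value group $\Q\oplus\Z a_1\oplus\dots\oplus\Z a_n$. We extend $v$ to an algebraic closure $\overline K$ and put $G_K=\Gal(\overline K/K)$.

By Lemma \ref{lem:LT}, the substitution $u_i\mapsto t_i$ for $1\leq i\leq n$ defines a point
\[x\in\cX(\cO_K).\]
Since $K$ contains $\overline K_0=\C$, its generic fibre is a $K$-point of the complex variety $X$. We obtain a continuous homomorphism
\[\rho\colon G_K\longrightarrow\pi_1^{\text{\'et}}(X,\bar x)\simeq\widehat\Gamma,\]
where the last isomorphism comes from a choice of path.

For $m$ prime to $p$ and $1\leq i\leq n$, let $\theta_{i,m}\colon G_K\to\mu_m$ be the Kummer character $\sigma\mapsto\sigma(t_i^{1/m})/t_i^{1/m}$. The residue field of $K$ is algebraically closed, so the maximal tamely ramified extension of $K$ is generated by the roots $t_i^{1/m}$ (\cite[\S5.3]{EP}). After a compatible choice of roots of unity, the characters $\theta_{i,m}$ therefore give an exact sequence
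\[1\longrightarrow P\longrightarrow G_K\overset{\theta}{\longrightarrow}(\widehat\Z^{(p)})^n\longrightarrow1,\]
in which $P$ is a pro-$p$ group. By the profinite Schur--Zassenhaus theorem (\cite[Theorem 2.3.15]{RZ}), $P$ has a closed complement. We fix one, and write it multiplicatively:
\[T\subset G_K,\qquad\theta\colon T\overset{\sim}{\longrightarrow}(\widehat\Z^{(p)})^n.\]
Every open subgroup of $T$ is again isomorphic to $(\widehat\Z^{(p)})^n$.

\begin{lemma}\label{lem:tame}
Let $m$ be prime to $p$, let $\nu\in\Z$, and let $c\in\overline K^\times$ satisfy $v(c)\in\Q+(\nu/m)a_i$. If $\sigma\in G_K$ fixes $c$, then $\theta_{i,m}(\sigma)^\nu=1$.
\end{lemma}

\begin{proof}
Write $c=b\,(t_i^{1/m})^\nu w$ with $b\in\overline K_0^\times$ and $v(w)=0$. Then $\theta_{i,m}(\sigma)^\nu=w/\sigma(w)$. This reduces to $1$, because $\sigma$ acts trivially on the residue field $k$ of $\overline K$. Reduction is injective on $\mu_m$, and the lemma follows.
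\end{proof}

\subsection{Torsion points}
The coordinate $\xi$ identifies $\cG_x[p](\overline K)$, equivariantly for $G_K$, with the set of zeros of $[p](\xi)$ of positive valuation.

\begin{lemma}\label{lem:newton}
The group $\cG_x[p](\overline K)$ consists of $0$ and of $p^i-p^{i-1}$ points of valuation $s_i$ for each $1\leq i\leq n+1$. For $1\leq i\leq n$, the set $H_i$ of points of valuation at least $s_i$ is a subgroup, and
\[\sum_{0\neq h\in H_i}v(h)=1-a_i.\]
\end{lemma}

\begin{proof}
At the point $x$ we have $v(c_{p^i})=a_i$ for $0\leq i\leq n+1$. By Lemma \ref{lem:LT} we also have $v(c_j)\geq a_{i-1}$ for $p^{i-1}<j<p^i$. In view of \eqref{eq:slopes}, the part of the Newton polygon of $[p](\xi)$ with negative slopes has vertices $(p^i,a_i)$ for $0\leq i\leq n+1$. This gives the first assertion. The formal group law has integral coefficients and no constant term, so the valuation of a sum is at least the minimum of the valuations of its terms. Hence $H_i$ is a subgroup. Finally,
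\[\sum_{0\neq h\in H_i}v(h)=\sum_{j=1}^i(p^j-p^{j-1})s_j=\sum_{j=1}^i(a_{j-1}-a_j)=1-a_i.\qedhere\]
\end{proof}

The next proposition describes what congruence covers see of $T$.

\begin{proposition}\label{prop:congruence}
\hfill
\begin{enumerate}
\item The subgroup $T\cap\rho^{-1}(C(G))$ is open in $T$.
\item The kernel of $\rho|_T$ is contained in the subgroup $T^{p-1}$ of $(p-1)$-th powers.
\end{enumerate}
\end{proposition}

\begin{proof}
The action of $G_K$ on $L\otimes\widehat\Z$ through $\rho$ is its action on the full Tate module of $A_x$. The torsion of $A_x$ of any order prime to $p$ is finite \'etale over the strictly henselian ring $\cO_K$, so $G_K$ acts trivially on it. The image of $T$ in $\Aut(L\otimes\Z_p)$ is finite, since this group has an open pro-$p$ subgroup and $T$ has order prime to $p$. This proves (1).

An element $\sigma\in\ker\rho$ fixes $A_x[p](\overline K)$, and hence fixes $\cG_x[p](\overline K)$. By Lemma \ref{lem:newton} it fixes elements $h_1,\dots,h_n\in\overline K$ with $v(h_j)=s_j$. For $1\leq i\leq n$ the product $\prod_{j\leq i}h_j^{p^{j-1}}$ has valuation $(1-a_i)/(p-1)$. Lemma \ref{lem:tame} gives $\theta_{i,p-1}(\sigma)=1$ for all $i$, which proves (2).
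\end{proof}

\subsection{Isogenies}\label{sec:isogenies}
Let $\pi_1\colon Z\to X$ be the finite \'etale scheme which classifies the $\cO_B$-stable subgroups $Q\subset A[p]$ that are maximal isotropic for the Weil pairing of $\lambda$. This pairing is perfect, since $p\nmid\delta$. Let $\varphi\colon A\to A'=A/Q$ be the universal isogeny over $Z$; it has degree $p^g$.

Since $Q$ is isotropic, there is a polarization $\lambda'$ of $A'$ with $\varphi^\vee\lambda'\varphi=p\lambda$ (\cite[\S23]{Mum}), and $\lambda'$ has degree $\delta$. The action of $\cO_B$ descends to $A'$, and $\varphi\circ\eta$ is a level structure on $A'$. In characteristic zero $\varphi$ is an isomorphism on Lie algebras, so the rank conditions are preserved. We thus obtain a morphism $\pi_2\colon Z\to\cM_\C$ and an isomorphism of line bundles on $Z$:
\begin{equation}\label{eq:phi}
\varphi^*\colon\pi_2^*\omega\overset{\sim}{\longrightarrow}\pi_1^*\omega.
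\end{equation}

For $1\leq i\leq n$ we define a subgroup $Q_i\subset A_x[p](\overline K)$ by giving its components in \eqref{eq:decomposition}. The $\tau_0$-component is $H_i^d$, and the $\bar\tau_0$-component is the annihilator of $H_i^d$. For $\tau\in\Phi-\{\tau_0\}$, the $\tau$-component is everything and the $\bar\tau$-component is zero. This subgroup is $\cO_B$-stable and maximal isotropic, so it defines a point $z_i\in Z(\overline K)$ above $x$. By properness, $\pi_2(z_i)$ extends uniquely to a point $x_i\in\cM(\cO_{\overline K})$. The modules $x^*\omega$ and $x_i^*\omega$, taken over $\cO_{\overline K}$, are free of rank one.

\begin{lemma}\label{lem:degree}
At $z_i$, the isomorphism \eqref{eq:phi} sends a generator of $x_i^*\omega$ to $b$ times a generator of $x^*\omega$, where $v(b)=d(1-a_i)$.
\end{lemma}

\begin{proof}
We work over the valuation ring $\cO=\cO_{\overline K}$. The schematic closure $\mathcal Q$ of $Q_i$ in $A_x[p]$ is a finite locally free subgroup scheme. By flatness it is $\cO_B$-stable and isotropic. So the abelian scheme $A_x/\mathcal Q$ inherits a polarization, an $\cO_B$-action and a level structure, as above. The rank conditions can be checked on the generic fibre. The resulting $\cO$-point of $\cM$ extends $\pi_2(z_i)$, and hence equals $x_i$.

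The cokernel of $\Lie(A_x/\mathcal Q)^\vee\to\Lie(A_x)^\vee$ is the cotangent module of $\mathcal Q$ along the identity section. The $\tau_0$-component of $\mathcal Q$ is the $d$-th power of the closure of $H_i$ in $\cG_x[p]$, and this closure is
\[\Spec\Bigl(\cO[\xi]\Big/\prod_{h\in H_i}(\xi-h)\Bigr).\]
Its cotangent module along $\xi=0$ is $\cO/b_0\cO$, where $b_0=\prod_{0\neq h\in H_i}h$. On $\tau_0$-components we therefore have a map of free $\cO$-modules of rank $d$ with cokernel $(\cO/b_0\cO)^d$. Its determinant has valuation $d\,v(b_0)$, which is $d(1-a_i)$ by Lemma \ref{lem:newton}.
\end{proof}

\section{Abelian subgroups}

We now prove the results stated in the introduction. The setting is that of Section \ref{sec:inertia}: for an admissible prime $p$ we have the homomorphism $\rho\colon G_K\to\widehat\Gamma$ and the subgroup $T\simeq(\widehat\Z^{(p)})^n$ of $G_K$.

\subsection{Lattices of simplest type}
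Assume that $d=1$, and recall the integers $e$ and $N$ of Section \ref{sec:hodge}. Let $K_\infty\subset\overline K$ be the fixed field of $\ker\rho$. By the definition of $\rho$, if $X'\to X$ is finite \'etale, then every point of $X'(\overline K)$ above $x$ is defined over $K_\infty$.

\begin{proposition}\label{prop:key}
Suppose that $d=1$ and that $p\nmid e$ is admissible. For every $m$ prime to $p$ and every $1\leq i\leq n$, the field $K_\infty$ contains an element of valuation $N(1-a_i)/m$.
\end{proposition}

\begin{proof}
Let $\cY\to\cM_{W'}$ and $\cN$ be as in Proposition \ref{prop:integralroots}, and identify $\cN^{\otimes m}$ with $\omega^{\otimes N}$ on $\cY$. Let $Y\to\cM_\C$ be the geometric generic fibre. Form the fibre product
\[Z'=Y\times_{\cM_\C,\,\pi_1}Z\times_{\pi_2,\,\cM_\C}Y,\]
with its two projections $q_1,q_2\colon Z'\to Y$. The $N$-th power of \eqref{eq:phi} is an isomorphism of line bundles on $Z'$,
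\[(\varphi^*)^{\otimes N}\colon(q_2^*\cN)^{\otimes m}\overset{\sim}{\longrightarrow}(q_1^*\cN)^{\otimes m}.\]
Let $Z''\to Z'$ be the $\mu_m$-torsor which classifies isomorphisms $f\colon q_2^*\cN\to q_1^*\cN$ with $f^{\otimes m}=(\varphi^*)^{\otimes N}$. In the sequence
\[Z''\longrightarrow Z'\longrightarrow Z\overset{\pi_1}{\longrightarrow}X\]
all the maps are finite \'etale, and the first two are surjective. Choose $z\in Z''(\overline K)$ above the point $z_i$ of \S\ref{sec:isogenies}. It lies above $x$, so it is defined over $K_\infty$.

Since $\cY$ is proper over $W'$, the images of $z$ under $q_1$ and $q_2$ extend to points $y_1,y_2\in\cY(\cO_{K_\infty})$. These lie above $x$ and $x_i$ respectively. For $j=1,2$ choose a generator $\varepsilon_j$ of the free $\cO_{K_\infty}$-module $y_j^*\cN$. The isomorphism $f$ attached to $z$ is defined over $K_\infty$, so
\[f(\varepsilon_2)=c\,\varepsilon_1\qquad\text{for some }c\in K_\infty^\times.\]
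Taking $m$-th powers gives
\[(\varphi^*)^{\otimes N}(\varepsilon_2^{\otimes m})=c^m\,\varepsilon_1^{\otimes m}.\]
The identification of $\cN^{\otimes m}$ with $\omega^{\otimes N}$ holds on the integral model $\cY$. Hence $\varepsilon_1^{\otimes m}$ generates $x^*\omega^{\otimes N}$ and $\varepsilon_2^{\otimes m}$ generates $x_i^*\omega^{\otimes N}$. Lemma \ref{lem:degree} now gives $m\,v(c)=N(1-a_i)$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $d=1$ and that $p\nmid e$ is admissible. Then the kernel of $\rho\colon G_K\to\widehat\Gamma$ is contained in $P$. Consequently $\rho$ is injective on $T\simeq(\widehat\Z^{(p)})^n$, and it maps an open subgroup of $T$ into $C(G)$.
\end{theorem}

\begin{proof}
Let $\sigma\in\ker\rho$. It fixes $K_\infty$, so Proposition \ref{prop:key} and Lemma \ref{lem:tame} show that $\theta_{i,m}(\sigma)^N=1$ for every $i$ and every $m$ prime to $p$. As $N$ does not depend on $m$, the element $\theta(\sigma)$ of the torsion-free group $(\widehat\Z^{(p)})^n$ is killed by $N$. Hence $\sigma\in P$. Injectivity on $T$ follows because $T\cap P$ is trivial. The last assertion is Proposition \ref{prop:congruence}(1).
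\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
After conjugation, $\Lambda$ is commensurable with a group $\Gamma$ as in \S\ref{sec:ball} with $d=1$. All but finitely many primes $p$ which split completely in $E$ are admissible and prime to $e$. For such $p$, put $\Gamma'=\Lambda\cap\Gamma$. The group $\widehat{\Gamma'}$ is open both in $\widehat\Gamma$ and in $\widehat\Lambda$. By Theorem \ref{thm:main}, the subgroup
\[T'=T\cap\rho^{-1}\bigl(\widehat{\Gamma'}\cap C(G)\bigr)\]
is open in $T$, and $\rho$ is injective on it. So $\rho(T')\simeq(\widehat\Z^{(p)})^n$ is a closed subgroup of $\widehat\Lambda$ and of $C(G)$. For the last assertion, choose $p\neq\ell$.
\end{proof}

Abelian subgroups do not in general lift along surjections of profinite groups. Ours do lift, up to finite index, along surjections of varieties, because they come from a point.

\begin{corollary}\label{cor:dominant}
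Let $S$ be a smooth connected projective complex variety with a surjective morphism to $\Lambda\backslash\BB$, where $\Lambda\subset\PU(n,1)$ is a torsion-free cocompact arithmetic lattice of simplest type. Then the \'etale fundamental group of $S$ contains $(\widehat\Z^{(p)})^n$ for infinitely many primes $p$.
\end{corollary}

\begin{proof}
Choose $X$ having a finite \'etale cover in common with $\Lambda\backslash\BB$. Replacing $S$ by a connected finite \'etale cover, we may assume that $S$ maps onto $X$. Let $p\nmid e$ be admissible. The point $x\in X(K)$ lifts to $S(K')$ for some finite extension $K'/K$. The restriction of $\rho$ to $G_{K'}$ then factors through the \'etale fundamental group of $S$. By Theorem \ref{thm:main}, the open subgroup $T\cap G_{K'}$ of $T$ injects into this group.
\end{proof}

This applies in particular to the negatively curved branched covers of ball quotients constructed in \cite{ST}, which are not homotopy equivalent to locally symmetric manifolds.

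\subsection{Lattices of arbitrary type}
We now drop the assumption $d=1$. The following statement contains Theorem \ref{thmB}.

\begin{theorem}\label{thm:general}
Let $\Lambda\subset\PU(n,1)$ be a cocompact arithmetic lattice, let $\ell$ be a prime and let $r\geq1$. Then $\widehat\Lambda$ has a closed subgroup isomorphic to $\Z_\ell^n/I$ for some submodule $I\subset\ell^r\Z_\ell^n$. Hence $\widehat\Lambda$ contains $\Z_\ell^n$ or an element of order $\ell^r$.
\end{theorem}

\begin{proof}
After conjugation, $\Lambda$ is commensurable with a group $\Gamma$ as in \S\ref{sec:ball}. Put $\Gamma'=\Lambda\cap\Gamma$ and $q=[\Gamma:\Gamma']!$. By Chebotarev's theorem there is an admissible prime $p\equiv1\pmod{q\ell^r}$. The subgroup $T'=T\cap\rho^{-1}(\widehat{\Gamma'})$ has index at most $[\Gamma:\Gamma']$ in $T$, so it contains $T^q$. By Proposition \ref{prop:congruence}(2),
\[\ker(\rho|_T)\subset T^{p-1}\subset T^{q\ell^r}\subset(T')^{\ell^r}.\]
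Since $p\neq\ell$, the Sylow $\ell$-subgroup of $T'$ is isomorphic to $\Z_\ell^n$. Its image in $\widehat{\Gamma'}\subset\widehat\Lambda$ is therefore of the required form. If $I\neq0$, the theory of elementary divisors shows that $\Z_\ell^n/I$ has a finite cyclic factor of order at least $\ell^r$.
\end{proof}

The group $\Z_\ell^n/I$ is abelian and not procyclic, so it is not free pro-$\ell$. Thus the conclusion of \cite[Theorem F]{WZ} fails for every cocompact arithmetic lattice in $\PU(n,1)$ with $n\geq2$, and for every prime $\ell$.

\begin{corollary}
If a cocompact arithmetic lattice $\Lambda\subset\PU(n,1)$ is good in the sense of Serre, then $\widehat\Lambda$ contains $\Z_\ell^n$ for every prime $\ell$.
\end{corollary}

\begin{proof}
A torsion-free subgroup of finite index in $\Lambda$ is good and has finite cohomological dimension. Its profinite completion then has finite cohomological dimension, and so is torsion-free. Apply Theorem \ref{thm:general} to this subgroup.
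\end{proof}

\begin{remark}\label{rem:final}
The subgroup of Theorem \ref{thm:main} misses the residue characteristic $p$. This prime can be varied, but we have no reason to think that the subgroups attached to two different primes commute. For this reason the method does not produce a copy of $\widehat\Z^2$. For lattices which are not of simplest type, the missing ingredient is Proposition \ref{prop:complexroots}; everything else in the proof of Theorem \ref{thm:main} works for any $d$, with $N$ replaced by $Nd$ in Proposition \ref{prop:key}. We cannot rule out torsion in Theorem \ref{thm:general}. As observed in \cite{Sto}, it is not known whether torsion-free cocompact lattices in $\PU(n,1)$ have torsion-free profinite completions.
\end{remark}

\end{document}
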